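\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\calS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Sharp Radon and nearly sharp Tverberg type theorems\\ for unions of convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the number of points needed in Kalai's Radon type problem for unions of convex sets, up to an absolute constant factor and for all values of the parameters. The main step removes the logarithmic factor from the bound of Alon and Smorodinsky in dimension three, the last open dimension. We also determine the corresponding Tverberg number up to a logarithmic factor when the dimension is fixed and the number of parts exceeds it.
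\end{abstract}

\section{Introduction}

By Radon's theorem, any $d+2$ points of $\R^d$ can be split into two parts that cannot be enclosed in disjoint convex sets. Tverberg \cite{Tv} extended this to $r$ parts: any $(r-1)(d+1)+1$ points can be split into $r$ parts that cannot be enclosed in $r$ convex sets with no common point. In the 1970s Kalai asked how many points are needed if each enclosing set may consist of several convex pieces.

\begin{definition}
A union of at most $s$ convex subsets of $\R^d$, not necessarily disjoint, is called an \emph{$s$-convex} set.
\end{definition}

\begin{problem}[{\cite[Problem 6.6]{BK}}]\label{prob:radon}
Let $f(d,s,t)$ be the smallest $n$ such that every $n$-point set in $\R^d$ has a partition $A\cup B$ for which no $s$-convex superset of $A$ is disjoint from a $t$-convex superset of $B$. How large is $f(d,s,t)$?
\end{problem}

The version with more parts reads as follows.

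\begin{problem}[\cite{AS}]\label{prob:tverberg}
Let $f_r(d,s)$ be the smallest $n$ such that every $n$-point set in $\R^d$ has a partition $P_1\cup\dots\cup P_r$ for which any $s$-convex sets $C_i\supset P_i$, $i\in[r]$, have a common point. How large is $f_r(d,s)$?
\end{problem}

B\'ar\'any and Kalai \cite{BK} showed that $f(d,s,t)$ is finite. Alon and Smorodinsky \cite{AS} proved that
\begin{equation}\label{eq:AS}
f(d,s,t)=O(dst\log(st+1))
\end{equation}
and that $f_r(d,s)=O(dr^2\log r\cdot s^r\log(s^r+1))$. Chen, Ge, Shu, Wang and Xu \cite{CGSWX} then showed that $f(2,s,t)>st$, and that $f_r(d,s)>s^r$ for $d\ge 2r-2$. Colorful variants appear in \cite{GSX,KS}.

The best previous estimates that we know of are due to Ge, Shu and Xu \cite{GSX}. They proved that $f(2,s,s)=\Theta(s^2)$, and that $f_r(d,s)=\Omega((d-r+2)s^r\log(s+1))$ for $d\ge r+2$. Thus for $s=t$ the logarithm in \eqref{eq:AS} is superfluous in the plane and necessary for $d\geq 4$, while $f(3,s,s)$ was only known to lie between $s^2$ and $O(s^2\log s)$. For $r>d\ge2$ they proved
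\begin{equation}\label{eq:GSX}
s^d<f_r(d,s)\le O_d\big(r^{d+2}s^{d+1}\log(rs)\big),
\end{equation}
which leaves open the exponents of both $r$ and $s$.

\subsection{The main results}

Our main result settles the three-dimensional case.

\begin{theorem}\label{thm:main}
$f(3,s,t)=O(st)$.
\end{theorem}

This completes the answer to Problem~\ref{prob:radon}, up to a constant factor.

\begin{theorem}\label{thm:all}
For all $d,s,t\ge1$, with absolute implied constants,
\[
f(d,s,t)=
\begin{cases}
\Theta(\min\{s,t\}) & \text{if } d=1,\\
\Theta(st) & \text{if } d=2,3,\\
\Theta(dst\log(st+1)) & \text{if } d\ge4.
\end{cases}
\]
\end{theorem}

\begin{remark}
The substantial new part of Theorem~\ref{thm:all} is Theorem~\ref{thm:main}. The lower bound for $d\ge4$ was known for $t=1$ \cite{AS,CMK} and for $s=t$ \cite{GSX}, and its extension to all $s,t$ is short. The planar upper bound in \cite{GSX} rests on counting plane graphs. Our proof is different, and gives that bound as a special case.
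\end{remark}

Our second result determines both exponents in \eqref{eq:GSX}.

\begin{theorem}\label{thm:tverberg}
For all $r>d\ge2$ and $s\ge3$,
\[
\Big\lfloor\frac{r}{d+1}\Big\rfloor^{d+1}(s-2)^d<f_r(d,s)\le O_d\big(r^{d+1}s^d\log(rs)\big).
\]
\end{theorem}

Together with the bounds of \cite{AS,GSX} for $r\le d$, this shows that for all fixed $d,r\ge2$ the function $f_r(d,s)$ lies between $s^{\min\{r,d\}}$ and $O(s^{\min\{r,d\}}\log s)$.

\subsection{Structure}
Section~\ref{sec:prelim} collects the facts about halfspaces that we need. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the upper bound of Theorem~\ref{thm:tverberg} in Section~\ref{sec:tverberg}. The constructions that complete the proofs of Theorems~\ref{thm:all} and~\ref{thm:tverberg} are in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries: VC-dimension and halfspaces in $\R^3$}\label{sec:prelim}

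Logarithms are in base $2$. A family of sets \emph{shatters} a set $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. Its \emph{VC-dimension} is the largest size of a shattered set. For real $0<x\le M$, a set with at most $M$ elements has at most $(eM/x)^x$ subsets of size at most $x$. The Sauer--Shelah--Perles lemma (see \cite{Ma}) therefore takes the following form.

\begin{lemma}[Sauer--Shelah--Perles]\label{lem:sauer}
Let $0<x\le M$. A family of VC-dimension at most $x$ on at most $M$ elements has at most $(eM/x)^x$ members.
\end{lemma}

\begin{definition}
A \emph{cut} of a finite set or multiset $X\subset\R^3$ is its intersection with an open halfspace.
\end{definition}

The dimension enters the proof of Theorem~\ref{thm:main} only through the next two known results.

\begin{lemma}[Clarkson and Shor \cite{CS}]\label{lem:CS}
For $k\geq 1$, a finite multiset $X\subset\R^3$ has $O(|X|k^2)$ nonempty cuts with at most $k$ elements.
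\end{lemma}

This is usually stated for sets in general position. The general case follows, as every cut survives a sufficiently small perturbation of the elements.

\begin{lemma}[Dobkin and Gunopulos \cite{DG}]\label{lem:DG}
If every subset of a finite set $X\subset\R^3$ is a union of at most $q$ cuts of $X$, then $|X|\le4q$.
\end{lemma}

We apply the last lemma to many sets at once.

\begin{lemma}\label{lem:unions}
Let $C_1,\dots,C_m\subset\R^3$ satisfy $\sum_i|C_i|\le M$, and let $0<4q\le M$. There are at most $(eM/(4q))^{4q}$ sequences $(U_1,\dots,U_m)$ in which $U_i$ is a union of $q_i\ge0$ cuts of $C_i$, for some $q_1,\dots,q_m$ with $\sum_iq_i\le q$.
\end{lemma}

\begin{proof}
View the sequences as subsets of the disjoint union of the $C_i$. Suppose that they shatter the disjoint union of sets $X_i\subset C_i$. By Lemma~\ref{lem:DG}, each $X_i$ has a subset that is not a union of fewer than $|X_i|/4$ cuts of $X_i$. One sequence realizes all these subsets simultaneously, so $\sum_i|X_i|\le4q$. Now apply Lemma~\ref{lem:sauer}.
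\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Throughout this section $P\subset\R^3$ is a set of $n$ points with no partition of the kind required in Problem~\ref{prob:radon}. We have to show that $n=O(st)$.

Take $s$ red \emph{labels} and $t$ blue labels. Given a red--blue coloring of $P$, enclose the red points in an $s$-convex set and the blue points in a disjoint $t$-convex set, and label each point by a convex piece containing it. The convex hulls of two label classes of different colors are disjoint polytopes. We can therefore choose for the coloring a \emph{separation} $F$, consisting of
\begin{itemize}
\item a label $\lambda_F(p)$ of the color of $p$, for every $p\in P$, and
\item an open halfspace $h_F(u,v)$ containing all points labeled $v$ and no point labeled $u$, for every ordered pair $u,v$ of labels of different colors.
\end{itemize}
Let $\F_0$ consist of one separation for each coloring, so that $|\F_0|=2^n$.

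As in \cite{AS}, we bound $|\F_0|$ by counting. Describing the halfspaces one by one takes about $\log n$ bits each. If every point had only a few possible red labels, known in advance, then Lemma~\ref{lem:unions} would reduce this to about $\log(n/(st))$ bits each. We reach a situation of this kind in rounds, while keeping a large subfamily of $\F_0$. The structure maintained along the way is the following.

\begin{definition}\label{def:scheme}
A \emph{scheme} for a nonempty family $\F\subset\F_0$ consists of
\begin{itemize}
\item a finite collection of subsets of $P$ (repetitions allowed), called \emph{cells}, each declared red or blue, none of this depending on $F$;
\item for every $F\in\F$ and every cell $C$, a label $\lambda_F(C)$ of the color of $C$ and a set $N_F(C)$ of labels of the other color.
\end{itemize}
For $p\in C$ we say that $C$ \emph{accepts} $p$ in $F$ if $\lambda_F(p)=\lambda_F(C)$, and \emph{rejects} $p$ in $F$ if $\lambda_F(p)\in N_F(C)$. We require:
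\begin{itemize}
\item[($*$)] If a point $p$ has different colors in $F,F'\in\F$, then some cell containing $p$ accepts it in one of $F,F'$ and rejects it in the other.
\end{itemize}
The \emph{size} of the scheme is the number of cells. Its \emph{depth} is the largest number of cells containing one point. Its \emph{weight} is $\max_{F\in\F}\sum_C|N_F(C)|$.
\end{definition}

For $v\in N_F(C)$, the \emph{cap} of $C$ with label $v$ is the cut
\[
g_F(C,v)=C\cap h_F(\lambda_F(C),v).
\]
Caps are indexed by the pairs $(C,v)$, even when they coincide as sets. In a given $F$, a point accepted by $C$ lies in no cap of $C$, and a point $p$ rejected by $C$ lies in the cap of $C$ with label $\lambda_F(p)$.

\begin{lemma}\label{lem:count}
If $\F$ has a scheme of depth at most $L$ and weight at most $W$, where $0<4W\le nL$, then $\log|\F|\le4W\log(enL/(4W))$.
\end{lemma}

\begin{proof}
For each $F$, record the union of the caps of each cell. By ($*$), distinct members of $\F$ have distinct records. Apply Lemma~\ref{lem:unions}.
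\end{proof}

The next lemma is the heart of the proof. Roughly, if many blue cells reject a point, then a small random sample of them already narrows its red label down to a few candidates. We create red cells for these candidates, and let them reject the blue labels instead. The delicate part is to do this with almost no increase in weight.

\begin{lemma}\label{lem:reduce}
There is an absolute constant $D_0$ such that the following holds for every real $D\ge D_0$. Suppose that $\F$ has a scheme of depth at most $D^{60}$, size at most $nD^{-1/2}$ and weight $W\le n$. Then some $\F'\subset\F$ with
\[
\log|\F'|\ge\log|\F|-nD^{-1/4}
\]
has a scheme of depth at most $D^{30}$, size at most $nD^{-1/4}$ and weight at most $W+nD^{-1/4}$.
\end{lemma}

\begin{proof}
Put $L=D^{60}$, $\delta=D^{-1/2}$ and $\mu=\delta n$. We may assume that there is at least one cell, so $\mu\ge1$. Note that $(1-\delta)^D\le e^{-\sqrt D}\le L^{-4}$ for large $D$.

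We pass to subfamilies a bounded number of times, always denoting the current one by $\F$. If every $F\in\F$ is assigned one of at most $2^b$ values, we can \emph{fix} this value at \emph{cost} $b$: keeping only the separations with the most common value decreases $\log|\F|$ by at most $b$. A cost of $O(\mu\log D)$ is called \emph{negligible}. In particular, fixing a set of $O(\mu)$ items from a list of $nL^{O(1)}$ items has negligible cost, provided that the list does not depend on $F$. We use this in two recurring ways.

\emph{Discarding points.} Given a set of $O(\mu)$ points for each $F$, we fix the set and the colors of its points. We then delete these points from all cells and ignore them from then on. This preserves ($*$).

\emph{Comparing labels.} Let $G$ be a graph with $O(\mu)$ vertices and $nL^{O(1)}$ edges that does not depend on $F$, and suppose that each vertex has a label in each $F$. We fix a spanning forest of the subgraph formed by the edges whose ends have equal labels, and call its components \emph{classes}. Afterwards, in every $F$, the label is constant on each class, and adjacent vertices with equal labels lie in the same class.

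\step{Step 1: Merging cells.}
Compare labels in the intersection graph of the cells, which has at most $nL^2$ edges. Replace each class by a single cell, taking the union of its cells and, in each $F$, the union of their sets $N_F$. This preserves ($*$) and does not increase the size, depth or weight. Now:
\begin{itemize}
\item[(A)] In every $F$, distinct cells with a common point have distinct labels.
\end{itemize}

\step{Step 2: Pruning cells.}
For each $F$ we select some caps. First, as long as some cap has more than $L^2$ points outside the selected caps of its cell, we select it. This happens at most $nL/L^2\le\mu$ times. Next, we select each cap independently with probability $\delta$. Call a pair $(p,C)$ exceptional if $p$ lies in more than $D$ caps of $C$ but in no selected one. The expected number of randomly selected caps is at most $\delta W\le\mu$, and that of exceptional pairs is at most $nL\cdot L^{-4}\le\mu$. Choose an outcome in which both numbers are at most $2\mu$.

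Fix the exceptional pairs, and fix the union of the selected caps of each cell. By Lemma~\ref{lem:unions} the cost is negligible. Delete from each cell $C$ this union and all $p$ with $(p,C)$ exceptional. In every remaining $F$ the deleted points lay in caps of $C$, so $C$ did not accept them, and ($*$) is preserved. Now:
\begin{itemize}
\item[(B)] In every $F$, each cap has at most $L^2$ points, and each point of a cell $C$ lies in at most $D$ caps of $C$.
\end{itemize}
We say that a label $v$ \emph{covers} $(p,C)$ in $F$ if $v\in N_F(C)$ and $p\in g_F(C,v)$. By (B), at most $D$ labels cover $(p,C)$ in a given $F$.

\step{Step 3: States.}
By (A), at most one cell accepts $p$ in $F$. The \emph{state} of $p$ in $F$ is this cell if it exists, and otherwise it is just the color of $p$. So each point has at most $L+2$ states, each of them red or blue. For a state $\eta$ of $p$ that occurs in some $F\in\F$, let $R(p,\eta)$ be the set of cells that reject $p$ in every $F\in\F$ in which its state is $\eta$. Then:
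\begin{itemize}
\item[(C)] If $\eta,\eta'$ are occurring states of $p$ of different colors, then $\eta'\in R(p,\eta)$ or $\eta\in R(p,\eta')$.
\end{itemize}
Indeed, otherwise there is an $F$ with state $\eta$ in which $\eta'$ is not a cell rejecting $p$, and an $F'$ with state $\eta'$ in which $\eta$ is not a cell rejecting $p$. These violate ($*$).

The sets $R(p,\eta)$ are \emph{not} redefined when $\F$ shrinks later. Thus (C) remains true, and the cells in $R(p,\eta)$ still reject $p$ whenever its state is $\eta$. Call $(p,\eta)$ \emph{large} if $|R(p,\eta)|>D$.

\step{Step 4: Sampling cells.}
For each $F$, form a set $\calS$ by taking each cell independently with probability $\delta$. Call $p$ unlucky if for some large $(p,\eta)$ one of the following happens:
\begin{itemize}
\item $R(p,\eta)\cap\calS$ is empty;
\item some label covers $(p,C)$ for all $C\in R(p,\eta)\cap\calS$, but fails to cover $(p,C)$ for more than $D$ cells $C\in R(p,\eta)$.
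\end{itemize}
If the first event does not occur, the label in the second is one of the at most $LD$ labels that cover some pair $(p,C)$. So $p$ is unlucky with probability at most $(L+2)(LD+1)L^{-4}\le\delta$. Choose $\calS$ so that there are at most $2\mu$ unlucky points and the cells of $\calS$ have at most $2\mu$ caps in total. Fix $\calS$, at cost at most $\mu$, and discard the unlucky points.

Next fix the nonempty caps of the cells of $\calS$, as sets and with their multiplicities, but without their labels. By (B), this amounts to fixing at most $2\mu$ triples $(C,g,i)$, where $g$ is a nonempty cut of $C$ with at most $L^2$ points and $i\le D$ numbers the coinciding caps. By Lemma~\ref{lem:CS} there are $O(nL^5D)$ such triples, so the cost is negligible. We now have a collection of \emph{sample caps} that does not depend on $F$, and each of them has a label in each $F$.

Call two points \emph{close} if they are equal or if some cell has a cut with at most $L^2$ points that contains both. By Lemma~\ref{lem:CS} there are $O(nL^9)$ close pairs. Form a graph on the cells and the sample caps, joining two of them if a point of one is close to a point of the other. Each point lies in at most $L+LD$ of these sets, so the graph has $nL^{O(1)}$ edges. Compare labels in this graph. From now on $Q$ denotes a resulting class, and $\lambda_F(Q)$ its label in $F$. The color of this label does not depend on $F$.

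A \emph{token} is a triple $(p,\eta,Q)$ such that $(p,\eta)$ is large and, for every $C\in R(p,\eta)\cap\calS$, the class $Q$ includes a sample cap of $C$ containing $p$. This notion does not depend on $F$. As the unlucky points were discarded, each large pair $(p,\eta)$ is in at most $D$ tokens by (B), and:
\begin{itemize}
\item[(D)] For every token $(p,\eta,Q)$ and every $F$, the label $\lambda_F(Q)$ covers $(p,C)$ for all but at most $D$ cells $C\in R(p,\eta)$.
\end{itemize}
Moreover, all cells and sample caps that contain $p$ and have label $\lambda_F(p)$ in $F$ lie in one class. Hence:
\begin{itemize}
\item[(E)] If $p$ has state $\eta$ in $F$ and $(p,\eta)$ is large, then there is a token $(p,\eta,Q)$ with $\lambda_F(Q)=\lambda_F(p)$. If $\eta$ is a cell, then $\eta\in Q$.
\end{itemize}

\step{Step 5: One color has few states.}
Suppose that $a$ red cells and $b$ blue cells still occur as states of $p$, and take any $F\in\F$. If $\eta$ is one of these cells, then $\lambda_F(\eta)$ covers $(p,C)$ in $F$ for all but at most $D$ cells $C\in R(p,\eta)$. This is trivial if $(p,\eta)$ is not large. Otherwise (E), applied to a separation in which $\eta$ occurs, gives a token $(p,\eta,Q)$ with $\eta\in Q$, and we use (D).

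By (C), these $a+b$ cells form at least $ab$ ordered pairs $(\eta,C)$ with $C\in R(p,\eta)$. We just saw that $\lambda_F(\eta)$ fails to cover $(p,C)$ for at most $D(a+b)$ of them. By (A) and (B), it covers $(p,C)$ for at most $D(a+b)$ of them. So $ab\le2D(a+b)$, and $\min\{a,b\}\le4D$.

For each $p$ choose a color attaining this minimum, and call the occurring states of that color \emph{minor}. A point has at most $4D+1\le5D$ minor states. From now on we consider only tokens whose state is minor. There are at most $5D^2n$ of them.

\step{Step 6: Heavy pairs.}
An \emph{entry} of a pair $(Q,C)$ is a token $(p,\eta,Q)$ with $C\in R(p,\eta)$. A token is counted once for each pair of which it is an entry. The entry is \emph{good} in $F$ if $\lambda_F(Q)$ covers $(p,C)$, and \emph{bad} otherwise. By (D), every $F$ has at most $5D^3n$ bad entries. Also:
\begin{itemize}
\item[(G)] In every $F$, distinct pairs $(Q,C)$ having a good entry give distinct caps $g_F(C,\lambda_F(Q))$.
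\end{itemize}
Indeed, suppose that $(Q,C)$ and $(Q',C)$ have good entries with points $p,p'$, and that $\lambda_F(Q)=\lambda_F(Q')$. Then $p$ and $p'$ lie in one cap, so they are close. They lie in sample caps belonging to $Q$ and $Q'$, respectively, and therefore $Q=Q'$.

Call $(Q,C)$ \emph{heavy} if it has at least $D^4$ entries, and \emph{light} otherwise. In a heavy pair, $Q$ and $C$ have different colors. Take any $F$. By (G), at most $W\le n$ pairs have a good entry. Consequently there are at most $n+5n/D\le2n$ heavy pairs, and the light pairs have at most $D^4n+5D^3n$ entries in total.

For each cell $C$ let $C^-$ be the set of points $p\in C$ satisfying at least one of the following:
\begin{itemize}
\item[(i)] $C$ is a minor state of $p$;
\item[(ii)] $C\in R(p,\eta)$ for a minor state $\eta$ such that $(p,\eta)$ is not large;
\item[(iii)] $p$ is the point of an entry of a light pair $(Q,C)$.
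\end{itemize}
Then $\sum_C|C^-|\le(4D+5D^2+5D^3+D^4)n\le2D^4n$.

\step{Step 7: Anchors.}
Choose one entry of each heavy pair uniformly at random, and call its point the \emph{anchor} of the pair. For a given $F$, the expected number of bad chosen entries is at most $5D^3n/D^4=5n/D$. By Markov's inequality and averaging, there is one choice with at most $10n/D$ bad chosen entries for at least half of the members of $\F$. Make this choice and keep only those members, at cost $1$.

Let $X_C$ be the multiset consisting of $C^-$ and one copy of the anchor of each heavy pair $(Q,C)$. Then $\sum_C|X_C|\le3D^4n$. Say that $p\in C^-$ is \emph{tied} to a heavy pair $(Q,C)$ if some cut of $X_C$ with at most $D^6$ elements contains both $p$ and the anchor of $(Q,C)$. By Lemma~\ref{lem:CS} there are $O(D^{16}n)$ nonempty cuts of this kind over all $C$, and each creates at most $D^{12}$ ties. So there are $O(D^{28}n)$ ties.

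A heavy pair $(Q,C)$ is \emph{movable} in $F$ if its chosen entry is good and the cap $g_F(C,\lambda_F(Q))$ contains at most $D^6$ elements of $X_C$. By (B), at most $D\cdot3D^4n/D^6=3n/D$ caps contain more than $D^6$ elements of the respective multiset $X_C$. By (G), it follows that in every $F$ all but at most $13n/D$ heavy pairs are movable.

\step{Step 8: The new scheme.}
For each class $Q$, let $Q^+$ consist of the points of the tokens $(p,\eta,Q)$ and the points tied to the heavy pairs $(Q,C)$. The new cells are the sets $C^-$ and $Q^+$, none of which depends on $F$. In $F$ they receive the labels $\lambda_F(C)$ and $\lambda_F(Q)$, and
\begin{align*}
N_F(C^-)&=N_F(C)\setminus\{\lambda_F(Q):(Q,C)\text{ is movable in }F\},\\
N_F(Q^+)&=\{\lambda_F(C):(Q,C)\text{ is heavy}\}.
\end{align*}
Each heavy pair adds at most one to the weight, and by (G) each movable pair subtracts one. So the new weight is at most $W+13n/D$. The new size is at most $4\mu$.

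We verify ($*$). Let $p$ have different colors in $F$ and $F'$, with states $\eta$ and $\eta'$. By symmetry assume that $\eta$ is minor. By (C), we may take either $C=\eta\in R(p,\eta')$ or $C=\eta'\in R(p,\eta)$. In both cases $C$ accepts $p$ in one of the two separations and rejects it in the other.

Suppose first that $p\notin C^-$. By (i) we have $C=\eta'\in R(p,\eta)$, and by (ii) the pair $(p,\eta)$ is large. Let $(p,\eta,Q)$ be the token given by (E) for $F$. By (iii) the pair $(Q,C)$ is heavy. So $Q^+$ contains $p$, accepts it in $F$, and rejects it in $F'$, because $\lambda_{F'}(p)=\lambda_{F'}(C)$.

Now suppose that $p\in C^-$. Write $\{F,F'\}=\{F_1,F_2\}$, where $C$ accepts $p$ in $F_1$ and rejects it in $F_2$. If $C^-$ also rejects $p$ in $F_2$, we are done. Otherwise $\lambda_{F_2}(p)=\lambda_{F_2}(Q)$ for some pair $(Q,C)$ that is movable in $F_2$. The cap of $C$ with this label contains $p$, contains the anchor of $(Q,C)$, and contains at most $D^6$ elements of $X_C$. Hence $p$ is tied to $(Q,C)$. So $Q^+$ contains $p$, accepts it in $F_2$ and rejects it in $F_1$. This proves ($*$).

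Finally, the cardinalities of the new cells sum to $O(D^{28}n)$, so only $O(n/D^2)$ points lie in more than $D^{30}$ of them. Discard these points. For large $D$, the total cost $O(\mu\log D)$, the size $4\mu$ and the added weight $13n/D$ are all at most $nD^{-1/4}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By symmetry assume $s\le t$. Let $0<\eps<1/4$ be a small absolute constant with $\eps^{-4}\ge D_0$, and suppose for a contradiction that $st\le\eps n$.

For each red label take a red cell equal to $P$ that has this label in every $F$, and let each $N_F(C)$ consist of all blue labels. This is a scheme for $\F_0$ of size $s$, depth $s$ and weight $st$. Put $D=s^{1/60}$. Since $n\ge s^2$, the size is at most $nD^{-1/2}$.

As long as $D\ge\eps^{-4}$, apply Lemma~\ref{lem:reduce} and replace $D$ by $\sqrt D$. The bounds on depth and size obtained in one round are exactly those needed in the next. Read backwards, the values of $D^{-1/4}$ in these rounds are at most $\eps,\eps^2,\eps^4,\dots$, so their sum is at most $2\eps$. In particular the weight never exceeds $3\eps n\le n$.

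We end with a family $\F$ with $\log|\F|\ge(1-2\eps)n$ that has a scheme of depth at most $\eps^{-240}$ and weight at most $3\eps n$. Lemma~\ref{lem:count} gives
\[
1-2\eps\le12\eps\log\big(e\,\eps^{-241}/12\big),
\]
which is false for sufficiently small $\eps$. Hence $n<st/\eps$.
\end{proof}

\section{A Tverberg theorem for many parts}\label{sec:tverberg}

We follow the plan of \cite{AS}: enclose the convex pieces in polytopes with few facets, and then count. The improvement comes from the next lemma, in which the exponent is $d-1$ rather than $d$. Like the bound for pieces of bounded overlap in \cite{AS}, it uses the following fact \cite[Lemma 8.1.2]{Ma}. The lexicographic minimum of a nonempty intersection of finitely many compact convex sets in $\R^d$ is also the lexicographic minimum of the intersection of at most $d$ of them. We apply this in two opposite directions.

\begin{lemma}\label{lem:enclose}
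Let $K,K_1,\dots,K_N$ be nonempty compact convex sets in $\R^d$, and write $K_I=\bigcap_{i\in I}K_i$. There is an intersection $\Omega\supset K$ of at most $d2^{d+1}(N+1)^{d-1}$ open halfspaces such that every $K_I$ disjoint from $K$ is disjoint from $\Omega$.
\end{lemma}

\begin{proof}
Call $I$ forbidden if $K_I\cap K=\emptyset$. By compactness, a slight enlargement of the $K_i$ does not change the forbidden sets. Enlarge each $K_i$ to a strictly convex body, and then to the closed $\eps_i$-neighborhood of that body, which is again strictly convex. For almost all small $(\eps_1,\dots,\eps_N)$ two further properties hold. First, no point lies on $d+1$ of the boundaries, since any $d+1$ distance functions define a Lipschitz map $\R^d\to\R^{d+1}$, whose image has measure zero. Second, every nonempty $K_I$ has interior points, since this can fail only on the boundary of the convex set of vectors $(\eps_i)$ for which $K_I\neq\emptyset$.

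Let $B$ be the union of the sets $K_I$ with $I$ forbidden. Each of them can be strictly separated from $K$. So there is a smallest number $m$ of halfspaces $h_j=\{x:\langle u_j,x\rangle<b_j\}$ whose intersection $\Omega$ contains $K$ and misses $B$. Increase $b_1,\dots,b_m$ in turn as far as possible while $\Omega$ misses $B$. By the minimality of $m$ they stay finite, and at the end none of them can be increased.

Fix $j$ and put $\Omega_j=\bigcap_{i\ne j}h_i$. As $b_j$ cannot be increased, there are a forbidden $I$ and a sequence in $K_I\cap\Omega_j$ converging to a point $x_j\in K_I\cap\overline\Omega$. Let $J=J_j=\{i\in I:x_j\in\partial K_i\}$. The sets $K_J$ and $K_I$ coincide near $x_j$. Hence $K_J\cap\Omega=\emptyset$, since otherwise the segment from a point of $K_J\cap\Omega$ to $x_j$ would meet $K_I\cap\Omega$.

By Helly's theorem, $K_J$ misses the intersection of at most $d$ of the halfspaces. Any such subfamily includes $h_j$, because $K_J$ meets $\Omega_j$. So each set $J$ arises from at most $d$ indices $j$. As no point is on $d+1$ boundaries, each point equals $x_j$ for at most $d2^d$ indices $j$.

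It remains to count the distinct points $x_j$. The convex set $K_J\cap\overline\Omega$ lies in the boundary of $K_J$, so by strict convexity it equals $\{x_j\}$. Since $K_J$ has more than one point, $x_j$ cannot be both its lexicographic minimum and its lexicographic maximum. Suppose that it is not the minimum; the other case is symmetric. Let $\Omega^*$ be the intersection of $\overline\Omega$ with a fixed closed ball containing all the $K_i$. Then $x_j$ is the lexicographic minimum of the intersection of at most $d$ of the sets $\Omega^*$ and $K_i$, $i\in J$, and $\Omega^*$ must be one of them.

Thus every $x_j$ is the lexicographic minimum or maximum of $\Omega^*\cap K_{J'}$ for some $J'$ with $|J'|\le d-1$. There are at most $2(N+1)^{d-1}$ such points.
\end{proof}

\begin{proof}[\bf Proof of the upper bound in Theorem~\ref{thm:tverberg}]
Let $P\subset\R^d$ be a set of $n$ points such that, for every $r$-coloring, the color classes lie in $s$-convex sets $C_1,\dots,C_r$ with no common point. We may take the at most $rs$ convex pieces to be convex hulls of subsets of $P$.

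Treat the nonempty pieces one at a time. Apply Lemma~\ref{lem:enclose} with $K$ the current piece and with the current pieces of the other colors as the $K_i$. Shift the resulting halfspaces slightly inwards, take their closures, and intersect them with a fixed simplex containing $P$. Replace $K$ by this polytope, which contains $K$ and is contained in $\Omega$. The $r$ unions still have no common point. At the end, every piece is an intersection of $w=O_d((rs)^{d-1})$ halfspaces.

Halfspaces have VC-dimension $d+1$, so they have at most $(en)^{d+1}$ distinct intersections with $P$. Hence there are at most $(en)^{(d+1)rsw}$ possible sequences $(C_1\cap P,\dots,C_r\cap P)$. As in \cite{AS}, each sequence serves at most $(r-1)^n$ colorings, since every point is missing from some $C_i$. Therefore $r^n\le(r-1)^n(en)^{(d+1)rsw}$. This gives $n\le(d+1)r^2sw\ln(en)$, and so $n=O_d(r^{d+1}s^d\log(rs))$.
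\end{proof}

\section{Lower bounds}\label{sec:lower}

Both constructions below place flat clusters of points in convex position. This idea is due to Chen et al.~\cite{CGSWX}.

\subsection{Two parts}

A \emph{lower halfspace} is a set of the form $\{x:x_d\le\ell(x_1,\dots,x_{d-1})\}$, where $\ell$ is affine.

\begin{lemma}\label{lem:product}
Let $d\ge2$. If a finite set $X\subset\R^d$ is shattered by unions of $t$ lower halfspaces, then $f(d,s,t)>s|X|$.
\end{lemma}

\begin{proof}
Let $H$ be a finite family of lower halfspaces whose $t$-fold unions shatter $X$. For large $M$ and integer $i$ define the affine map
\[
\phi_i(x)=(x_1+iM,\;x_2,\dots,x_{d-1},\;x_d-2iMx_1-i^2M^2).
\]
Then $\phi_i\circ\phi_k=\phi_{i+k}$. If $M$ is large enough, the sets $\phi_1(X),\dots,\phi_s(X)$ are disjoint, and $\phi_k(X)\subset h$ for all $h\in H$ and $0<|k|<s$. Hence $\phi_{i'}(X)\subset\phi_i(h)$ for all distinct $i,i'\in[s]$ and all $h\in H$.

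Given a red--blue coloring of $\bigcup_i\phi_i(X)$, choose for each $i$ halfspaces $h_{i,1},\dots,h_{i,t}\in\phi_i(H)$ whose union meets $\phi_i(X)$ exactly in its blue points. The $s$ convex sets $\bigcap_j(\R^d\setminus h_{i,j})$ cover the red points, the $t$ convex sets $\bigcap_ih_{i,j}$ cover the blue points, and the two unions are disjoint.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:all}]
Assume $s\le t$. On the line, every coloring of $2s$ points has at most $s$ runs of each color, while an alternating coloring of $2s+1$ points has $s+1$ red runs. So $f(1,s,t)=2s+1$.

Applying Lemma~\ref{lem:product} to $t$ points of the parabola $x_2=x_1^2$ recovers the bound of \cite{CGSWX}. With Theorem~\ref{thm:main} we get $st<f(2,s,t)\le f(3,s,t)=O(st)$.

For $d\ge4$, Csik\'os, Mustafa and Kupavskii \cite{CMK} construct a set of $\Omega(dt\log(t+1))$ points in $\R^d$ that is shattered by unions of $t$ lower halfspaces; see \cite[Section 2.2]{GSX} for this form of their result. Since $2\log(t+1)\ge\log(st+1)$, Lemma~\ref{lem:product} gives a lower bound matching \eqref{eq:AS}.
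\end{proof}

\subsection{Many parts}

Consider points $p_a\in\R^m$ indexed by $a\in[M]^m$. For $c\in[m]$ and $k\in[M]$, let $K^-_{c,k}$, $K^0_{c,k}$ and $K^+_{c,k}$ be the convex hulls of the points with $a_c<k$, $a_c=k$ and $a_c>k$, respectively. Let $U_{c,k}$ be the union of these three sets.

\begin{lemma}\label{lem:grid}
For all $m,M\ge1$ the points can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] The only points lying in all the sets $U_{c,k}$ are the points $p_a$.
\item[(b)] $p_a\notin K^-_{c,a_c}\cup K^+_{c,a_c}$ for all $a$ and $c$.
\item[(c)] For every $a$ there are affine functions $\ell_{a,1},\dots,\ell_{a,m}$ with sum identically zero, such that $\ell_{a,c}(p_a)=0$, and $\ell_{a,c}(p_b)>0$ whenever $b\ne a$ and $b_c=a_c$.
\item[(d)] If $m\ge2$ and $y$ lies in all the sets $U_{c,k}$ with $c<m$, then there are $a\in[M]^{m-1}$ and $k\in[M]$ such that
\[
y\notin\CH\big(\{p_{a,j}:j\in I\}\cup\{p_{b,j}:b\ne a,\ j\in[M]\}\big)
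\]
for every, possibly empty, interval $I\subset[M]$ not containing $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ take $p_k=k$ and $\ell_{k,1}=0$. Given the points for $m$, we construct them for $m+1$. The linear parts of $\ell_{a,1},\dots,\ell_{a,m}$ are linearly dependent, so they all vanish on some unit vector $v_a$. Put $T_a(x)=|p_a|^2-2\langle p_a,x\rangle$. For small $\eps>0$, \emph{cluster} $a$ consists of the points
\[
p_{a,j}=\big(p_a+\eps jv_a,\ T_a(p_a+\eps jv_a)+\eps^2j^2\big)\in\R^m\times\R,\qquad j\in[M].
\]
We mark the sets defined by the new points with a tilde, and write $\pi$ for the projection to $\R^m$. For $c\le m$, the projection of each new set lies within distance $\eps M$ of the corresponding old set. This gives (b) for $c\le m$.

Suppose that $y$ lies in all $\tilde U_{c,k}$ with $c\le m$. By (a) and compactness, $\pi(y)$ is near some $p_a$, at a distance tending to $0$ with $\eps$, uniformly in $y$. By (b), $y\in\tilde K^0_{c,a_c}$ for all $c\le m$. The function $\ell_{a,c}\circ\pi$ vanishes on cluster $a$ and is positive on all other points defining $\tilde K^0_{c,a_c}$. So these $m$ functions are nonnegative at $y$. As they sum to zero, they all vanish at $y$, and $y$ lies in the convex hull of cluster $a$.

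Define affine functions on $\R^m\times\R$ by
\[
u(x,z)=\frac{\langle x-p_a,v_a\rangle}{\eps},\qquad
w(x,z)=\frac{z-T_a(x)}{\eps^2},\qquad
g_{\alpha,\beta}=w-(\alpha+\beta)u+\alpha\beta,
\]
where $0\le\alpha\le\beta\le M$ are integers. At $p_{a,j}$ we have $u=j$, $w=j^2$ and $g_{\alpha,\beta}=(j-\alpha)(j-\beta)$. At $p_{b,j}$ with $b\ne a$ we have $\eps^2g_{\alpha,\beta}\to-|p_a-p_b|^2$ as $\eps\to0$. So every $g_{\alpha,\beta}$ is negative on all other clusters.

Since $y$ is in the convex hull of cluster $a$, we have $1\le u(y)\le M$ and $w(y)\ge u(y)^2$. Put $k=\lfloor u(y)\rfloor$. If $k\notin[\alpha,\beta]$, then
\[
g_{\alpha,\beta}(y)\ge(u(y)-\alpha)(u(y)-\beta)>0.
\]
This proves (d), on taking $I=\{\alpha,\dots,\beta\}$, or $\alpha=\beta=0$ when $I$ is empty. For $y=p_{a,k}$ it also gives (b) with $c=m+1$. If in addition $y\in\tilde U_{m+1,k}$, then (d) forces $y\in\tilde K^0_{m+1,k}$. Thus $g_{k,k}(y)\le0$, and $y=p_{a,k}$. This proves (a).

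Finally, (c) holds for the index $(a,k)$ with the functions $g_{k,k}/m+A\,\ell_{a,c}\circ\pi$ for $c\le m$ and $-g_{k,k}$ for $c=m+1$, where $A$ is sufficiently large.
\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:tverberg}]
Put $q=\lfloor r/(d+1)\rfloor$ and $M=q(s-2)$. Take $q$ copies of each point given by Lemma~\ref{lem:grid} with $m=d$. This is a multiset of $q^{d+1}(s-2)^d$ points. For every $r$-coloring of it, we cover the color classes by compact $s$-convex sets with no common point. Sufficiently small neighborhoods of these sets also have no common point, so the copies can then be perturbed into distinct points.

Reserve $q$ colors for each $c\in[d-1]$. Split $[M]$ into $q$ intervals of $s-2$ elements, one for each of these colors. The color with interval $\{\alpha,\dots,\beta\}$ gets the $s$-convex set
\[
K^-_{c,\alpha}\cup K^0_{c,\alpha}\cup\dots\cup K^0_{c,\beta}\cup K^+_{c,\beta}.
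\]
This set contains all the points, and it is contained in $U_{c,k}$ for $\alpha\le k\le\beta$.

Call $2q$ further colors special, and cover any remaining color by the convex hull of all the points. We handle the special colors greedily, as in the lower bound of order $r^2s$ in \cite{AS}. Fix $a\in[M]^{d-1}$. For $k=1,\dots,M$ in turn, assign to $(a,k)$ a special color that appears on no copy of $p_{a,k}$ and has so far been assigned fewer than $s-2$ times for this $a$. This is possible, since at least $q$ special colors satisfy the first condition and fewer than $q$ violate the second.

For a given special color and each $a$, the values of $k$ such that $(a,k)$ is not assigned this color form $s$ possibly empty intervals $I_{a,1},\dots,I_{a,s}$. Cover this color by the $s$ convex sets
\[
\CH\big(\{p_{a,j}:a\in[M]^{d-1},\ j\in I_{a,i}\}\big),\qquad i\in[s].
\]
A point $y$ common to all $r$ sets would lie in every $U_{c,k}$ with $c<d$. Take $a$ and $k$ as in Lemma~\ref{lem:grid}(d). Then $y$ lies in none of the convex sets of the color assigned to $(a,k)$, a contradiction.
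\end{proof}

\section{Concluding remarks and open problems}\label{sec:conclusion}

Theorem~\ref{thm:all} shows that the bound \eqref{eq:AS} of Alon and Smorodinsky is tight exactly in dimensions $d\ge4$. The proof of Theorem~\ref{thm:main} uses only separation by halfspaces and Lemmas~\ref{lem:CS} and~\ref{lem:DG}, so it applies to any separable convexity space whose halfspaces satisfy these two estimates. The constant it produces is very large, and it would be interesting to find a reasonable one.

Problem~\ref{prob:tverberg} is not completely solved. For fixed $r\ge3$ and $2\le d\le r+1$, a factor of $\log s$ still separates the upper and lower bounds. We do not know whether $f_r(d,s)=O_{d,r}(s^{\min\{r,d\}})$ throughout this range. The smallest open case is whether $f_3(2,s)=O(s^2)$.

\end{document}
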